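\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title[Strichartz estimates by summing over geodesics]{Strichartz estimates without loss by summing over geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burq, Guillarmou and Hassell proved that Strichartz estimates hold without loss on asymptotically conic manifolds whose trapped set lies in a convex, negatively curved region and satisfies a pressure condition. We give a short proof which needs neither a resolvent estimate nor propagation up to logarithmic times. Near the trapped set, the Hadamard parametrix summed over all geodesics converges absolutely, and it gives the $L^1\to L^\infty$ dispersive estimate on a unit time interval with no frequency cutoff. The endpoint Strichartz estimate is included.
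\end{abstract}
\maketitle

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $d\geq2$ and let $\Delta=\operatorname{div}\nabla$. One says that \emph{Strichartz estimates without loss} hold on $M$ if
\begin{equation}\label{str}
\|e^{it\Delta}u_0\|_{L^p((0,1);L^q(M))}\leq C\|u_0\|_{L^2(M)}
\end{equation}
for the Euclidean range of exponents
\begin{equation}\label{adm}
p,q\geq2,\qquad \frac2p+\frac dq=\frac d2,\qquad (p,q)\neq(2,\infty).
\end{equation}
The sign convention for $\Delta$ does not matter, by complex conjugation. On nontrapping manifolds with Euclidean or conic ends, these estimates are due to Staffilani--Tataru \cite{ST}, Hassell--Tao--Wunsch \cite{HTW} and Mizutani \cite{Mi}. In a compact region, one treats waves of frequency $\lambda$ on time intervals of length $1/\lambda$ and adds up the intervals with the $L^2_tH^{1/2}_x$ \emph{local smoothing effect}. Trapping destroys that effect, by a theorem of Doi \cite{Doi}.

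Burq, Guillarmou and Hassell \cite{BGH} showed that \eqref{str} can hold all the same. Their assumptions (A1)--(A4), recalled in Section~\ref{geo}, say that $M$ is asymptotically conic, that the trapped geodesics lie in a convex open set $M_-$ of negative curvature, and that the topological pressure $P(1/2)$ is negative. The aim of this article is a simpler proof of their main result \cite[Theorem 3.3]{BGH}.

\begin{theo}\label{main}
Under assumptions (A1)--(A4), the estimate \eqref{str} holds for all $u_0\in L^2(M)$ and all $(p,q)$ satisfying \eqref{adm}.
\end{theo}

The proof in \cite{BGH}, which covers $p>2$, balances two logarithms. The resolvent estimate of Nonnenmacher--Zworski \cite{NZ} and Datchev \cite{Da} gives local smoothing with a logarithmic loss. Anantharaman's analysis \cite{An} of long products of microlocalized propagators gives dispersion up to time $\lambda^{-1}\log\lambda$. The pieces are assembled by the Christ--Kiselev lemma and a Littlewood--Paley decomposition on $M$. The later works known to us keep this scheme near the trapped set. They include the global-in-time estimates of Bouclet--Mizutani \cite{BM} and Zhang--Zheng \cite{ZZ}, and the results of Huang--Sogge--Tao--Zhang \cite{HSTZ} and Zhang \cite{Zh}, who remove the pressure condition on surfaces by using deeper inputs.

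We instead write down the Schr\"odinger kernel. For $v\in T_yM$, let $\Theta(v)$ be the Jacobian of $\exp_y$ at $v$.

\begin{theo}\label{disp}
Assume (A1)--(A4). Uniformly for $0<t\leq1$ and $x,y$ in a compact subset of $M_-$,
\begin{equation}\label{vv}
e^{it\Delta}(x,y)=(4\pi it)^{-d/2}\Big(\sum_{\exp_yv=x}e^{i|v|^2/4t}\,\Theta(v)^{-1/2}+O(t)\Big),
\end{equation}
and the sum of the absolute values of the terms is bounded. Hence for $\chi\in C_0^\infty(M_-)$,
\begin{equation}\label{dispest}
\|\chi e^{it\Delta}\chi\|_{L^1\to L^\infty}\leq C|t|^{-d/2},\qquad 0<|t|\leq1.
\end{equation}
\end{theo}

Near the trapped set, Theorem~\ref{main} follows at once from \eqref{dispest} and the theorem of Keel--Tao \cite{KT}. Theorem~\ref{disp} rests on three facts. First, along a geodesic of length $\ell$, each Hadamard coefficient and its derivatives are bounded by $\Theta^{-1/2}$ times a \emph{polynomial} in $\ell$. Second, the pressure condition makes $\sum\Theta^{-1/2}$ converge \emph{exponentially} fast. So the parametrix can be summed over all geodesics, with no truncation. These two facts concern only Jacobi fields and are proved in Section~\ref{geo}. Third, the error made by cutting off this sum inside $M_-$ is carried by geodesics that never come back. One commutator identity, in Section~\ref{esc}, shows that such an error is harmless.

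Section~\ref{proofs} completes the proofs. Besides textbook material and \cite{KT}, we quote the short-time estimates on closed manifolds of \cite{BGT} and the estimate near infinity of \cite{Mi}. They are used only away from the trapped set and make no assumption on the geodesic flow. The second plays the role that \cite{HTW} has in \cite{BGH}.

Several ideas are borrowed. Formula \eqref{vv} is a variable curvature version of the sum over the group in \cite[Section 1]{BGH}, where the exact kernel of hyperbolic space is available. Summing a parametrix over geodesics in negative curvature goes back to Colin de Verdi\`ere \cite{CdV} and B\'erard \cite{Be}. The use of pressure as a convergence condition comes from Ikawa \cite{Ik}, Gaspard--Rice \cite{GR} and \cite{NZ}, and our count of geodesics follows the coding in \cite{NZ,BGH}. Polynomial bounds for higher WKB amplitudes appear in \cite{An}. Closest in spirit is Ingremeau's expansion \cite{In} of distorted plane waves as convergent sums of Lagrangian states. The commutator argument is of the kind used in \cite{CKS,Doi,Wu}, and discarding outgoing errors is the principle behind the gluing method of Datchev--Vasy \cite{DV}. Smoothness of the kernel under mild trapping was shown by Taira \cite{Ta}. We have not found Theorem~\ref{disp}, or the case $p=2$ of Theorem~\ref{main}, proved elsewhere.

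\section{Geodesics in the negatively curved region}\label{geo}

We identify vectors and covectors by the metric. Let $\pi:SM\to M$ be the unit sphere bundle with the Sasaki metric, $\Phi^t$ the geodesic flow and $X$ its generator. The trapped set $K\subset SM$ consists of the vectors whose geodesic tends to infinity in neither time direction. The assumptions are as follows.
\begin{itemize}
\item[(A1)] Outside a compact set, $M$ is the product of $(r_0,\infty)$ with a closed manifold, and $g=dr^2+r^2h(1/r)$, where the family of metrics $h(x)$ is smooth up to $x=0$.
\item[(A2)] On some open set $M_-\supset\pi(K)$, all sectional curvatures are at most $-\kappa^2$, where $\kappa>0$.
\item[(A3)] A geodesic which leaves $M_-$ never returns to it.
\item[(A4)] $P(1/2)<0$, where $P$ is defined in \eqref{press} below.
\end{itemize}
In \cite{BGH}, (A2) also requires that $M_-$ extend to a complete negatively curved manifold. We shall not need this.

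By (A1), $M$ has bounded geometry: the injectivity radius is positive, and the curvature tensor $\mc R$ is bounded with all its covariant derivatives. Since $\mc R\to0$ at infinity, $\overline{M_-}$ is compact. Extend $r$ from a neighbourhood of infinity to a smooth function $r\geq2$ on $M$. For large $r$,
\begin{equation}\label{hess}
\nabla^2r=\tfrac12\pl_r\big(r^2h(1/r)\big)\geq0,\qquad |\nabla^jr|\leq C_j/r\quad(j\geq2).
\end{equation}
So a geodesic ray either is bounded or \emph{escapes}, in the sense that $\dot r$ is eventually larger than a positive constant. The limit points in $SM$ of a bounded ray lie in $K$.

\subsection{Convexity}
By (A3), a geodesic segment with both ends in $M_-$ lies in $M_-$. The compact sets $\bigcap_{|t|\leq T}\Phi^t(\pi^{-1}\overline{M_-})$ decrease to $K$ as $T\to\infty$. Hence for each neighbourhood $V$ of $K$ there is $T_V$ such that every unit speed geodesic $\gamma:[0,\ell]\to M_-$ satisfies
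\begin{equation}\label{near}
\dot\gamma(t)\in V\quad\text{for }T_V\leq t\leq\ell-T_V.
\end{equation}

\begin{lem}\label{cutoff}
Let $Z\subset M_-$ be a compact neighbourhood of $\pi(K)$. There is $\chi_1\in C_0^\infty(M_-)$, equal to $1$ near $Z$, with the following property. The set $\Sigma$ of unit vectors over $\supp\nabla\chi_1$ whose backward ray meets $Z$ is compact, and every forward ray from $\Sigma$ escapes without meeting $Z$.
\end{lem}

\begin{proof}
Take $V=\pi^{-1}(Z)$, and let $\hat Z\subset M_-$ be the union of all geodesic segments with both ends in $Z$. By \eqref{near}, the segments of length at most $2T_V$ already fill $\hat Z$, so $\hat Z$ is compact. Choose $\chi_1=1$ near $\hat Z$. Again by \eqref{near}, backward rays from $\Sigma$ meet $Z$ within time $2T_V$, so $\Sigma$ is compact. A forward ray from $\Sigma$ cannot meet $Z$, since it starts outside $\hat Z$. It therefore has no limit point in $K$, and escapes.
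\end{proof}

For $y\in M_-$ put $\Omega_y=\exp_y^{-1}(M_-)\subset T_yM$. This open set is star-shaped by (A3). By Rauch's theorem $|d\exp_y(v)w|\geq|w|$ for $v\in\Omega_y$; in particular $\Theta\geq1$ there. Thus a partial lift of a path of finite length in $M_-$ has a limit in $T_yM$, and this limit lies in $\Omega_y$ by continuity. So such paths lift, and $\exp_y:\Omega_y\to M_-$ is a covering map, as in the Cartan--Hadamard theorem.

We give $\Omega_y$ the pulled back metric and set $\rho(v)=|v|$. By the Gauss lemma, $\nabla\rho=\pl_\rho$ is the unit tangent of the geodesic coming from $y$.

\subsection{Polynomial bounds}
Call a family of smooth functions $f$ on $\Omega_y$, $y\in M_-$, \emph{tempered} if for every $j\geq0$ we have $|\nabla^jf|\leq C_j\ang\rho^{C_j}$, with $C_j$ independent of $y$.

\begin{lem}\label{poly}
If $f$ is tempered, then so is $v\mapsto f(sv)$, uniformly in $s\in[0,1]$. The functions $\rho^2$ and $\log\Theta$ are tempered.
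\end{lem}

\begin{proof}
Let $x\mapsto v(x)$ be normal coordinates centred at a point of $\Omega_y$, and consider the geodesics $c(s,x)=sv(x)$, $0\leq s\leq1$, whose speed is $|\dot c|=\rho$. Write $D_s,D_i$ for covariant derivatives along $c$, and set
\[
Y_i=\pl_{x_i}c,\qquad Y_I=D_{i_k}\cdots D_{i_2}Y_{i_1},\qquad \mc LY=D_s^2Y+\mc R(Y,\dot c)\dot c.
\]
We claim that at $x=0$ all the fields $Y_I$ and $D_sY_I$ are bounded by polynomials in $\rho$.

For any field $Y$ along $c$, the sign of the curvature gives $|Y|''\geq-|\mc LY|$ wherever $Y\neq0$. If $Y(0)=0$, the maximum principle yields
\begin{equation}\label{maxp}
\sup|Y|\leq|Y(1)|+\sup|\mc LY|.
\end{equation}
Moreover
\begin{equation}\label{maxp2}
\sup|D_sY|\leq2\sup|Y|+\sup|D_s^2Y|\leq C\ang\rho^2\sup|Y|+\sup|\mc LY|.
\end{equation}
Now $Y_I(0)=0$, and $Y_I(1)$ is bounded by bounded geometry. Differentiate the Jacobi equation $\mc LY_i=0$, using $D_i\dot c=D_sY_i$ and $[D_i,D_s]=\mc R(Y_i,\dot c)$. This expresses $\mc LY_I$ as a sum of contractions of $\mc R$ and its derivatives with $\dot c$ and with fields $Y_{I'}$, $D_sY_{I'}$, where $|I'|<|I|$. The claim follows from \eqref{maxp} and \eqref{maxp2} by induction on $|I|$.

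By the chain rule, $\rho^2=|\dot c|^2$, $f(sv)$ and $\pl_s[f(sv)]$ are then tempered, uniformly in $s$. Apply this to
\[
f=\tfrac12\Delta\rho^2-d=\rho\,\pl_\rho\log\Theta,
\]
which is tempered and vanishes at $v=0$. We find that
\[
\log\Theta(v)=\int_0^1f(sv)\,\frac{ds}s=\int_0^1|\log s|\;\pl_s[f(sv)]\,ds
\]
is tempered too.
\end{proof}

\subsection{Topological pressure}
For a unit speed geodesic $\gamma:[0,\ell]\to M_-$, let $S_\gamma(t)$ be the shape operator at $\gamma(t)$ of the sphere of radius $t$ about $\gamma(0)$. For $m\in K$, let $S^u(m)$ be the limit of these operators as the centre recedes along the backward ray of $m$; its graph is the unstable space at $m$. We use the following standard facts about Jacobi fields (see for instance \cite{Kl}). The symmetric operators $S_\gamma(t)$ and $S^u(\Phi^tm)$ solve the Riccati equation $S'+S^2+\mc R(\cdot,\dot\gamma)\dot\gamma=0$ along their geodesics. They are bounded below by $\kappa$, and bounded above uniformly (for $t\geq1$ in the case of $S_\gamma$). Also,
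\begin{equation}\label{theta}
\pl_t\log\big(t^{d-1}\Theta(t\dot\gamma(0))\big)=\tr S_\gamma(t).
\end{equation}
Finally, let $J^u_T(m)$ be the Jacobian of $d\Phi^{-T}$ on the unstable space at $\Phi^Tm$. Up to a factor bounded above and below independently of $m$ and $T$, it equals
\[
w_T(m)^2,\qquad\text{where }\ w_T(m)=\exp\Big(-\frac12\int_0^T\tr S^u(\Phi^tm)\,dt\Big).
\]
The same holds for the weak unstable Jacobian used in \cite{BGH}.

Put $d_T(m,m')=\max_{0\leq t\leq T}\dist(\Phi^tm,\Phi^tm')$. A set is $(\eps,T)$-separated if $d_T\geq\eps$ on all pairs of its distinct points. The pressure is
\begin{equation}\label{press}
P(s)=\lim_{\eps\to0}\limsup_{T\to\infty}\frac1T\log\sup_{\mc E}\sum_{m\in\mc E}J_T^u(m)^s,
\end{equation}
where $\mc E$ runs over the $(\eps,T)$-separated subsets of $K$. The supremum increases as $\eps$ decreases. Assumption (A4) is used only in the next lemma.

\begin{lem}\label{series}
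For every $N$,
\[
\sup_{x,y\in M_-}\ \sum_{\exp_yv=x}\ang v^N\Theta(v)^{-1/2}<\infty.
\]
\end{lem}

\begin{proof}
Fix $\eta>0$ with $P(1/2)<-2\eta$. We first find $L$ and $\eps$ such that
\begin{equation}\label{ric}
|\tr S_\gamma(t)-\tr S^u(m)|\leq\eta\quad\text{if }\ L+1\leq t\leq\ell,\ \ m\in K,\ \ \dist(\dot\gamma(t),m)<\eps.
\end{equation}
Write both operators in parallel frames which are $O(\eps)$-close at time $t$. During the preceding $L$ units of time, their difference $D$ satisfies $|D'+S_\gamma D+DS^u|\leq C_L\eps$. As $S_\gamma,S^u\geq\kappa$, Gronwall's lemma gives $|D(t)|\leq Ce^{-2\kappa L}+C'_L\eps$. So \eqref{ric} holds if we take $L$ large and then $\eps$ small. We also require that $3\eps$ be less than the injectivity radius, and that the curvature be negative within distance $3\eps$ of $M_-$.

By \eqref{press}, there are $T\geq1$ and a maximal $(\eps,T)$-separated set $\mc E\subset K$ with
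\begin{equation}\label{small}
\sum_{m\in\mc E}w_T(m)\leq e^{-2\eta T}.
\end{equation}
By maximality, the open sets $V_m=\{d_T(\cdot,m)<\eps\}$, $m\in\mc E$, cover a neighbourhood $V$ of $K$. Enlarge $\mc E$ to a finite set $\mc E'\subset SM$ for which the sets $V_m$ cover $\pi^{-1}(\overline{M_-})$. Fix an integer $j_0$ with $j_0T\geq\max(L+1,T_V)$.

Let $\gamma(t)=\exp_y(tv/|v|)$ go from $y$ to $x$ and have length $\ell=|v|\in(nT,(n+1)T]$. Assign to it a word $m_0\dots m_n$ in the alphabet $\mc E'$ such that $\dot\gamma(jT)\in V_{m_j}$. By \eqref{near} we may take $m_j\in\mc E$ for $j_0\leq j\leq n-j_0$. Then \eqref{theta} and \eqref{ric}, with $\Theta\geq1$ and $S_\gamma>0$, give
\begin{equation}\label{word}
\Theta(v)^{-1/2}\leq\ang\ell^{d}\prod_{j=j_0}^{n-j_0}e^{\eta T}w_T(m_j).
\end{equation}

Suppose that two such geodesics have the same word and that their lengths differ by less than $\eps$. When parametrized by $[0,1]$, they stay within $3\eps$ of each other. By the second variation formula their squared distance is convex, and it vanishes at both ends, so they coincide. Thus each word is assigned to at most $1+T/\eps$ geodesics.

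Summing \eqref{word} over words and using \eqref{small}, we see that the lengths in $(nT,(n+1)T]$ contribute at most $C\ang n^{N+d}e^{-\eta Tn}$ to the series, with $C$ independent of $x,y,n$. This is summable in $n$.
\end{proof}

\section{Smoothing along escaping geodesics}\label{esc}

This section uses only (A1). We write $U(t)=e^{it\Delta}$; it is unitary on each Sobolev space $H^s=(1-\Delta)^{-s/2}L^2(M)$.

Let $\Psi^s$ be the uniform pseudodifferential calculus on a manifold of bounded geometry \cite{Ko}. Its symbols satisfy the usual $S^s_{1,0}$ estimates, uniformly over normal coordinate charts of a fixed radius. We view microsupports as subsets of $SM$. Identify functions with half-densities, and put $\Op(\alpha)=\sum\theta_j\alpha^w\theta_j$, where $\sum\theta_j^2=1$ is a uniform partition of unity and $\alpha^w$ is the Weyl quantization in the $j$th chart.

On half-densities, Weyl symbols are invariant modulo terms two orders lower \cite[Sections 18.1 and 18.5]{Ho}. So if $\alpha\in S^s$ is real, then in any chart $\Op(\alpha)^2$ has Weyl symbol $\alpha^2$ modulo $S^{2s-2}$, and $-\Delta$ has Weyl symbol $|\xi|^2$ modulo $S^0$. The Weyl expansion of a commutator has only odd terms, whence
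\begin{equation}\label{weyl}
i[-\Delta,\Op(\alpha)^2]-\Op\big(\{|\xi|^2,\alpha^2\}\big)\in\Psi^{2s-1}.
\end{equation}

\begin{prop}\label{noreturn}
Let $\chi\in C_0^\infty(M)$, and let $\Sigma\subset SM$ be a compact set whose forward rays all escape without meeting $\supp\chi$. Let $B\in\Psi^0$ be compactly supported, with microsupport sufficiently close to $\Sigma$. Then
\begin{align}
\|BU(t)f\|_{L^2((-1,0);H^{1/2})}&\leq C\|f\|_{L^2},\label{microls}\\
\sup_{0\leq t\leq1}\|\chi U(t)B\|_{H^{-N}\to H^N}&<\infty\quad\text{for every }N\in\mathbb N.\label{out}
\end{align}
\end{prop}

\begin{proof}
We first construct a function on $SM$ which is positive on $\Sigma$, negative over $\supp\chi$, and increasing along the flow wherever it is positive. Let $a_0=\dot r-R/\log r$, where $\dot r=Xr$ and $R$ is large. Since $\dot r$ is bounded, the set $\{a_0>0\}$ lies far out in the ends, away from $\supp\chi$. On this set \eqref{hess} gives
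\begin{equation}\label{mono}
Xa_0=\ddot r+\frac{R\dot r}{r\log^2r}\geq\frac{R^2}{r\log^3r}.
\end{equation}
So $\{a_0>0\}$ is forward invariant. Every escaping ray enters it, so by compactness $a_0\circ\Phi^T>0$ on $\Sigma$ for some $T\geq1$. Choose $0\leq\zeta\in C_0^\infty(M)$ vanishing on the projections of $\{a_0>0\}$ and of $\Phi^{[0,T]}(\Sigma)$, and so large near $\supp\chi$ that
\[
a=a_0\circ\Phi^T-\int_0^T\zeta\circ\pi\circ\Phi^t\,dt
\]
is negative over $\supp\chi$. Then $a>0$ on $\Sigma$, and $a$ is bounded with all its derivatives. On $\{a>0\}$ we have $\zeta\circ\pi\circ\Phi^T=0$, hence $Xa=(Xa_0)\circ\Phi^T+\zeta\circ\pi$. By \eqref{mono} and \eqref{hess}, this function is at least $c/(r\log^3r)$ there, while it and all its derivatives are $O(1/r)$. Therefore $\sqrt{Xa}$ is bounded with all its derivatives on $\{a>0\}$. We assume that $B$ is microsupported in $\{a>0\}$.

For $\delta>0$, let $\phi_\delta(\tau)=e^{-1/(\tau-\delta)}$ if $\tau>\delta$, and $\phi_\delta(\tau)=0$ otherwise. Extend functions on $SM$ homogeneously of degree $0$, cut off all symbols near $\xi=0$, and set
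\[
A_{s,\delta}=\Op\big(|\xi|^s\phi_\delta(a)\big),\qquad
G_{s,\delta}=\Op\Big(2|\xi|^{s+1/2}\sqrt{Xa}\;\frac{\phi_\delta(a)}{a-\delta}\Big).
\]
Since $\{|\xi|^2,\cdot\}=2|\xi|X$, formula \eqref{weyl} gives
\[
i[-\Delta,A_{s,\delta}^2]=G_{s,\delta}^2+Q,
\]
with $Q\in\Psi^{2s-1}$ microsupported in $\{a\geq\delta\}$. The operator $A'=A_{s-1/2,\delta/2}$ is uniformly elliptic on $\{a\geq3\delta/4\}$, so $Q\in A'\Psi^0A'+\Psi^{-\infty}$.

Let $u(t)=U(t)u_0$ with $u_0\in C_0^\infty(M)$. Then $\pl_t\|A_{s,\delta}u\|^2=\|G_{s,\delta}u\|^2+\ang{Qu,u}$, the norms being those of $L^2$. Integrating backwards from $t=0$, we get for every $N$
\begin{multline}\label{energy}
\sup_{[-1,0]}\|A_{s,\delta}u\|^2+\int_{-1}^0\|G_{s,\delta}u\|^2\,dt\\
\leq C\Big(\|A_{s,\delta}u_0\|^2+\sup_{[-1,0]}\|A_{s-1/2,\delta/2}u\|^2+\|u_0\|_{H^{-N}}^2\Big).
\end{multline}
For $s=0$ the right side is at most $C\|u_0\|^2$. For small $\delta$, the operator $G_{0,\delta}$ is elliptic of order $1/2$ on the microsupport of $B$. This proves \eqref{microls}.

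Next take $u_0=\bar\chi f$. The operators $A_{s,\delta}\bar\chi$ are smoothing, because $a<0$ over $\supp\chi$. Consider the assertion that for every $\delta>0$,
\[
\sup_{[-1,0]}\|A_{s,\delta}u\|\leq C_{s,\delta}\|f\|_{H^{-N}}.
\]
It is clear for $s=-N$, and by \eqref{energy} it passes from $s-1/2$ to $s$. At $s=N$, ellipticity shows that $B^*U(-t)\bar\chi:H^{-N}\to H^N$ is bounded uniformly for $0\leq t\leq1$. Taking adjoints gives \eqref{out}.
\end{proof}

The proposition contains the usual local smoothing effect away from the trapped set:
\begin{equation}\label{ls}
\|\psi U(t)f\|_{L^2((0,1);H^{1/2})}\leq C\|f\|_{L^2},\qquad\psi\in C_0^\infty(M\setminus\pi(K)).
\end{equation}
Indeed, by unitarity \eqref{microls} holds on any unit time interval. With $\chi=0$, it applies near every vector whose forward ray escapes. Complex conjugation reverses both $t$ and $\xi$, so it also applies near every vector whose backward ray escapes. A finite microlocal partition of unity over $\supp\psi$ gives \eqref{ls}.

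\section{Dispersive and Strichartz estimates}\label{proofs}

\subsection{Sums over geodesics}
For a tempered function $b$ on $\Omega_y$ and $0<t\leq1$, define
\[
I_t(b)(x)=\sum_{\exp_yv=x}e^{i\rho(v)^2/4t}\,\Theta(v)^{-1/2}\,b(v),\qquad x\in M_-.
\]

\begin{lem}\label{osc}
The following bounds hold for every $j\in\mathbb N$, uniformly in $y$ and $t$.

(i) The function $I_t(b)$ is smooth in $(t,x)$, the series may be differentiated term by term, and $|\nabla^jI_t(b)|\leq C_jt^{-j}$.

(ii) If $b$ is supported in $\exp_y^{-1}(W)\cap\{\rho\geq c\}$, for a fixed compact set $W\subset M_-$ and a fixed $c>0$, then $\|I_t(b)\|_{H^{-j}}\leq C_jt^j$.

(iii) Suppose in addition that on $\supp b$ the vector $\nabla\rho$ projects into a fixed compact set $\Sigma\subset SM$. If $B\in\Psi^0$ is compactly supported and equals the identity microlocally near $\Sigma$, then $\|(1-B)I_t(b)\|_{H^j}\leq C_jt^j$.
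\end{lem}

\begin{proof}
By Lemma~\ref{poly}, the $x$-derivatives of order $j$ of each term are bounded by $Ct^{-j}\ang\rho^C\Theta^{-1/2}$. Each $t$-derivative costs a further factor $C\ang\rho^2t^{-2}$. By Lemma~\ref{series}, all the differentiated series converge in $L^1_{\rm loc}$ to locally bounded functions, and (i) follows.

For (ii) and (iii), a partition of unity lets us assume that $W$ lies in a coordinate ball in $M_-$. We work on each sheet above this ball and then add up the sheets by Lemma~\ref{series}.

For (ii), pair with a test function $\varphi$ and integrate by parts $j$ times with the vector field $(2t/i\rho)\pl_\rho$, which leaves $e^{i\rho^2/4t}$ unchanged. The result is bounded by
\[
Ct^j\int_W\sum_{k\leq j}|\nabla^k\varphi(x)|\sum_{\exp_yv=x}\ang v^C\Theta(v)^{-1/2}\,dx\leq C't^j\|\varphi\|_{H^j}.
\]

For (iii), note that on functions supported in $W$ the operator $1-B$ is the sum of a smoothing operator, to which (ii) applies, and an operator
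\[
f\mapsto\theta(x)\iint e^{i(x-z)\cdot\xi}\sigma(z,\xi)f(z)\,dz\,d\xi.
\]
Here $\theta$ is a cutoff in the chart, and $\sigma\in S^0$ vanishes in a conic neighbourhood of $\Sigma$. On the support of $\sigma b$ we thus have $|d_z(\rho^2/4t)-\xi|\geq c'(|\xi|+1/t)$. Each integration by parts in $z$ gains a factor $(|\xi|+1/t)^{-1}$ and, by Lemma~\ref{poly}, loses only a power of $\ang\rho$. After summing over the sheets, the $z$-integral is $O((|\xi|+1/t)^{-k})$ for every $k$. Plancherel's formula gives (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{disp}}
Fix $\chi\in C_0^\infty(M_-)$ and a compact neighbourhood $Z\subset M_-$ of $\pi(K)\cup\supp\chi$. Take $\chi_1$ and $\Sigma$ from Lemma~\ref{cutoff}. All bounds below are uniform for $y\in Z$ and $0<t\leq1$.

Let $\Delta_\Theta=\Theta^{1/2}\Delta\Theta^{-1/2}$ on $\Omega_y$. The Hadamard coefficients, in the form used by Minakshisundaram and Pleijel \cite{MP}, are
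\[
b_0=1,\qquad b_k(v)=\int_0^1s^{k-1}(\Delta_\Theta b_{k-1})(sv)\,ds.
\]
They solve $(\rho\pl_\rho+k)b_k=\Delta_\Theta b_{k-1}$. The operator $\Delta_\Theta$ involves $\Theta$ only through derivatives of $\log\Theta$, so every $b_k$ is tempered by Lemma~\ref{poly}. We may therefore define on $M_-$
\[
E(t)=(4\pi it)^{-d/2}\sum_{k=0}^{2d}(it)^kI_t(b_k).
\]
Put $e_t=(4\pi it)^{-d/2}e^{i\rho^2/4t}\Theta^{-1/2}$. The identity $\frac12\Delta\rho^2=d+\rho\pl_\rho\log\Theta$ gives
\[
(\pl_t-i\Delta)(e_tb)=e_t\,(\pl_t+t^{-1}\rho\pl_\rho-i\Delta_\Theta)b.
\]
So the sum over $k$ telescopes, and $(\pl_t-i\Delta)(\chi_1E)=F_1+F_2$, where
\[
F_1=-i(4\pi it)^{-d/2}(it)^{2d}\chi_1I_t(\Delta_\Theta b_{2d}),\qquad F_2=-i[\Delta,\chi_1]E.
\]

By Lemma~\ref{osc}(i), $F_1$ is bounded in $H^d$. The function $F_2$ is a finite sum of terms $t^{k-1-d/2}I_t(b)$, with $k\geq0$ and $b$ tempered and supported over $W=\supp\nabla\chi_1$. Over $W$ we have $\rho\geq\dist(Z,W)>0$. Moreover $\nabla\rho$ projects into $\Sigma$ there, because it is tangent to a geodesic coming from $y\in Z$. Choose $B$ as in Proposition~\ref{noreturn} and equal to the identity microlocally near $\Sigma$. Since $d\geq1+d/2$, parts (ii) and (iii) of Lemma~\ref{osc} with $j=d$ give
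\begin{equation}\label{errors}
\|F_1(t)\|_{H^d}+\|F_2(t)\|_{H^{-d}}+\|(1-B)F_2(t)\|_{H^d}\leq C.
\end{equation}

Thus $U(-t)\chi_1E(t)$ has a bounded $t$-derivative in $H^{-d}$, and so $\chi_1E(t)$ has a limit in $H^{-d}$ as $t\to0$. To identify it, split each $b_k$ with a cutoff near $v=0$. The part away from $v=0$ tends to zero by Lemma~\ref{osc}(ii). The part near $v=0$ tends to $\delta_y$ as a distribution, by stationary phase in $T_yM$ and $b_0=\Theta(0)=1$. Duhamel's formula now reads
\[
\chi E(t)-\chi U(t)\delta_y=\int_0^t\chi U(t-s)\big(F_1+(1-B)F_2\big)(s)\,ds+\int_0^t\chi U(t-s)B\,F_2(s)\,ds.
\]
Both integrands are bounded in $H^d$, the first by \eqref{errors} and the second by \eqref{errors} and \eqref{out}. As $H^d\subset L^\infty$,
\[
\|\chi U(t)\delta_y-\chi E(t)\|_{L^\infty}\leq Ct.
\]
With Lemmas~\ref{series} and \ref{osc}(i), this proves \eqref{vv}, and hence \eqref{dispest} for $t>0$. Negative times follow by complex conjugation.\qed

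\subsection{Strichartz estimates away from the trapped set}
We quote two results. In both, $(p,q)$ is any pair satisfying \eqref{adm}, and nothing is assumed about trapping.

The first is due to Mizutani \cite{Mi}. If $M$ satisfies (A1), there is $\chi_\infty\in C_0^\infty(M)$ such that
\begin{equation}\label{infty}
\|(1-\chi_\infty)U(t)u_0\|_{L^p((0,1);L^q)}\leq C\|u_0\|_{L^2}.
\end{equation}

The second is due to Burq, G\'erard and Tzvetkov \cite[Corollary 2.3 and Proposition 2.9]{BGT}. On a closed $d$-dimensional manifold $M'$, write $f_\lambda=\varphi(-\lambda^{-2}\Delta_{M'})f$, $\lambda=2,4,8,\dots$, for the high frequency pieces of a smooth Littlewood--Paley decomposition. Then, for every interval $I$ of length $1/\lambda$,
\begin{equation}\label{bgt}
\|f\|_{L^q}^2\leq C\|f\|_{L^2}^2+C\sum_\lambda\|f_\lambda\|_{L^q}^2,\qquad
\|e^{it\Delta_{M'}}f_\lambda\|_{L^p(I;L^q)}\leq C\|f_\lambda\|_{L^2}.
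\end{equation}

The region between the trapped set and infinity is handled by the argument of Staffilani and Tataru \cite{ST}, which we include.

\begin{lem}\label{middle}
If $\psi\in C_0^\infty(M\setminus\pi(K))$, then $\|\psi U(t)u_0\|_{L^p((0,1);L^q)}\leq C\|u_0\|_{L^2}$.
\end{lem}

\begin{proof}
Embed a neighbourhood of $\supp\psi$ isometrically in a closed manifold $M'$ of dimension $d$. On $M'$, the function $u=\psi U(t)u_0$ solves $(\pl_t-i\Delta_{M'})u=F$, where $F=-i[\Delta,\psi]U(t)u_0$. By \eqref{ls},
\begin{equation}\label{data}
\|u\|_{L^2((0,1);H^{1/2})}+\|F\|_{L^2((0,1);H^{-1/2})}\leq C\|u_0\|_{L^2}.
\end{equation}
Divide $(0,1)$ into intervals $I$ of length $1/\lambda$. For each $t_0\in I$, Duhamel's formula and \eqref{bgt} bound $\|u_\lambda\|_{L^p(I;L^q)}$ by $C\|u_\lambda(t_0)\|_{L^2}+C\|F_\lambda\|_{L^1(I;L^2)}$. Squaring and averaging over $t_0$, we get
\[
\|u_\lambda\|_{L^p(I;L^q)}^2\leq C\lambda\|u_\lambda\|_{L^2(I;L^2)}^2+C\lambda^{-1}\|F_\lambda\|_{L^2(I;L^2)}^2.
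\]
By \eqref{data}, the sum of the right side over $I$ and $\lambda$ is at most $C\|u_0\|_{L^2}^2$. Since $p\geq2$, the lemma follows from the first inequality in \eqref{bgt} and Minkowski's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\mc V(t)$ be uniformly bounded operators on $L^2$ such that $\|\mc V(t)\mc V(s)^*\|_{L^1\to L^\infty}\leq C|t-s|^{-d/2}$. The theorem of Keel and Tao \cite[Theorem 1.2]{KT} states that $\|\mc V(t)f\|_{L^p(\RR;L^q)}\leq C\|f\|_{L^2}$ for all pairs \eqref{adm}.

Take a real $\chi\in C_0^\infty(M_-)$ equal to $1$ near $\pi(K)$. By \eqref{dispest}, the theorem applies to $\mc V(t)=\mathbf 1_{(0,1)}(t)\,\chi U(t)$, and gives the Strichartz estimate for $\chi U(t)u_0$. Write
\[
1=\chi+(1-\chi)\chi_\infty+(1-\chi)(1-\chi_\infty).
\]
Lemma~\ref{middle} applies to the second term and \eqref{infty} to the third. This proves \eqref{str}.\qed

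\begin{rem}
The Christ--Kiselev lemma has not been used, so the endpoint $(p,q)=(2,2d/(d-2))$, $d\geq3$, is included, as the last remark of \cite{BGH} anticipated. On the other hand, the argument needs the absolute convergence in Lemma~\ref{series}. It does not recover the results of \cite{HSTZ,Zh} on surfaces with $P(1/2)\geq0$.
\end{rem}

\end{document}
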